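# The image of Kuno's invariant of trivalent fatgraph spines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuno attached a homology class $\xi_G$ to each trivalent fatgraph spine $G$ of a once bordered surface of genus $g$. He proved that it is nonzero modulo 2 and asked whether it is always primitive. We show that its values are exactly the classes whose divisibility is prime to 6 and at most $2g-1$. In particular, primitivity fails in every genus $g\ge3$. We also determine all values of the invariant for once punctured surfaces, and lift Kuno's theorem on spin structures to framings.

## 1. Introduction

Let $g\ge1$. Let $\Sigma_{g,1}$ and $\Sigma_g^1$ be the oriented surfaces of genus $g$ with one boundary component and with one puncture, and let $H$ be their common first integral homology group. For $0\ne x\in H$, let $\operatorname{div}x$ be the largest integer $n$ with $x\in nH$. Put $\operatorname{div}0=0$. Throughout, *spine* means trivalent fatgraph spine.

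Kuno [Ku] compared the contraction $j'$ of the Morita–Penner cocycle [MP] with the Kuno–Penner–Turaev cocycle $m$ [KPT] on the dual fatgraph complex of $\Sigma_{g,1}$. He showed that $2j'-m$ is the coboundary of a unique mapping class group equivariant cochain $G\mapsto\xi_G\in H$, and he gave a formula for $\xi_G$.

**Previous results.** The following are from [Ku], whose numbering we take from the arXiv version of November 2015.

* The reduction of $\xi_G$ modulo 2 is nonzero, and it is the difference of two canonical spin structures $q_G,\bar q_G$ (Theorems 5.2 and 6.7).
* The class $\xi_G$ is primitive for $g\le2$, by direct computation. It is also primitive for chord diagrams and for certain spines one flip away from them (Theorems 5.5 and 5.6). Question 5.4 asks whether it is always primitive.
* The invariant extends to spines of $\Sigma_g^1$, where it can vanish in genus 2. There is a combinatorial criterion for its vanishing modulo 2 (Corollary 4.3 and Theorem 5.7).

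To my knowledge these are the best previous results on the values of $\xi$. Among later related papers, [KT] treats a different secondary invariant, and [Ka] develops the general correspondence between framings and twisted cocycles.

**New results.** We determine the set of values in every genus, for both surfaces.

**Theorem A.** *A class $x\in H$ equals $\xi_G$ for some spine $G$ of $\Sigma_{g,1}$ if and only if*
$$\gcd(\operatorname{div}x,6)=1\quad\text{and}\quad \operatorname{div}x\le 2g-1 .$$

So Kuno's question has a positive answer exactly when $g\le2$. Section 5 gives an explicit spine of genus 3 with $\operatorname{div}\xi_G=5$.

**Theorem B.** *A class $x\in H$ equals $\xi_G$ for some spine $G$ of $\Sigma_g^1$ if and only if either*

* $\operatorname{div}x\le 2g-3$, *or*
* $\operatorname{div}x=2g-2$, *and $g=2$ or $g\equiv1\pmod 3$.*

The upper bounds come from a new formula for $\xi_G$ as a 1-cycle on $G$, which gives a sharp inequality on every edge.

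**Theorem C.** *Every coefficient of the 1-cycle $\xi_G\in H_1(G;\mathbb Z)$ has absolute value at most $2g-1$ in the bordered case, and at most $2g-2$ in the punctured case. Both bounds are attained in every genus.*

Finally, Theorem A lets us extend Kuno's theorem on spin structures to every modulus. A *framing* is a homotopy class of nowhere vanishing vector fields.

**Corollary D.** *A spine $G$ of $\Sigma_{g,1}$ canonically determines framings $X_G^r,X_G^l$ which induce $q_G,\bar q_G$ respectively, and which satisfy*
$$\operatorname{wind}_{X^r_G}(\gamma)-\operatorname{wind}_{X^l_G}(\gamma)=[\gamma]\cdot\xi_G$$
*for every immersed loop $\gamma$. For $N\ge2$, there is a spine for which these two winding number functions agree modulo $N$ if and only if $\gcd(N,6)=1$ and $N\le2g-1$.*

## 2. Conventions and quoted facts

A spine of $\Sigma_g^1$ is an embedded trivalent graph whose inclusion is a homotopy equivalence. A spine of $\Sigma_{g,1}$ is defined in the same way, except that it also has one univalent vertex, where it meets the boundary. The edge $\tau$ leaving that vertex is the *tail*. We write $\bar e$ for the reverse of an oriented edge $e$.

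### Words and corners

Cut the surface along $G$ and read the sides of the resulting disc (or punctured disc) clockwise. This gives the *boundary word*, which contains each oriented edge exactly once. In the punctured case the word is cyclic. In the bordered case it runs from $\tau$ to $\bar\tau$.

A *corner* is a pair of consecutive letters. If $e_1,e_2,e_3$ point to a vertex $v$ in counterclockwise order, the corners at $v$ are
$$c_i=(e_i,\bar e_{i+1}),\qquad i\in\mathbb Z/3 .$$
The graph has no loops, since a loop would give a boundary cycle of length one.

Call $v$ a *split*, and put $\epsilon_v=1$, if its corners occur in the word in the cyclic order $c_1,c_2,c_3$. Otherwise call $v$ a *merge*, and put $\epsilon_v=-1$. These are Kuno's types 1 and 2. Merges are the intertwined nodes of Chapuy [Ch]. Each corner carries the sign of its vertex, and $\epsilon(I)$ denotes the sum of the signs of a set $I$ of corners.

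In the bordered case, call $e$ *positive* if it precedes $\bar e$. The three positive edges at $v$ can be named $t_v,r_v,l_v$ (trunk, right, left) so that the corners at $v$, in order of occurrence, are as follows.

| vertex | first | middle | last |
|---|---|---|---|
| split ($t$ enters; $r,l$ leave) | $(t,r)$ | $(\bar r,l)$ | $(\bar l,\bar t)$ |
| merge ($r,l$ enter; $t$ leaves) | $(r,t)$ | $(l,\bar r)$ | $(\bar t,\bar l)$ |

There are $2g-1$ splits and $2g$ merges [Ku, Proposition 3.3].

### Homology

Identify $H$ with the group of 1-cycles of $G$. Write $z(e)=-z(\bar e)$ for the coefficient of $e$ in a cycle $z$. Then $\operatorname{div}z$ is the greatest common divisor of the $z(e)$.

The *homology marking* $\mu(e)\in H$ is the class of the loop that meets $G$ once, crossing $e$ from left to right. Thus $\mu(e)\cdot z=z(e)$. The markings generate $H$, and those of the edges pointing to any one vertex sum to zero. The disc lies to the right of each letter, so pushing the loop to the boundary of the disc shows that
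$$\mu(e)\text{ is represented by the subword } e\cdots\bar e,\text{ read as a closed walk.}\tag{1}$$
In the bordered case we take $e$ positive here.

### The invariant

In our notation, Kuno's formula for a bordered spine [Ku, Theorem 3.4] is
$$\xi_G=\sum_v\epsilon_v\bigl(\mu(l_v)-\mu(r_v)\bigr).\tag{2}$$
Sums over vertices run over the trivalent vertices unless stated otherwise. Equivalently,
$$z\cdot\xi_G=\sum_v\epsilon_v\bigl(z(r_v)-z(l_v)\bigr)\qquad(z\in H).\tag{3}$$

Let $G$ be a punctured spine and $e$ an oriented edge. Attaching a tail to the midpoint of $e$ from the right gives a bordered spine $\tilde G(e)$. If $e^-,e^+$ are the first and second halves of $e$, its word is
$$\tau\,e^+\cdots\bar e^{+}\,\bar e^{-}\cdots e^-\,\bar\tau .$$
By [Ku, Corollary 4.3], the class
$$\xi_G:=\xi_{\tilde G(e)}-\mu(e)\tag{4}$$
is independent of all choices. The new vertex is a split and the other vertices keep their types. So a punctured spine has $2g-2$ splits and $2g$ merges.

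### Reduction to divisibilities

The mapping class group surjects onto $\mathrm{Sp}(H)$, and $\mathrm{Sp}(H)$ is transitive on primitive vectors [FM, Chapter 6]. Since $\xi$ is equivariant, Theorems A and B amount to determining the possible values of $\operatorname{div}\xi_G$.

To construct a spine it suffices to give an abstract fatgraph with a single boundary word. It has genus $g$ if it has $4g-1$ trivalent vertices and a tail, or $4g-2$ trivalent vertices and no tail.

## 3. The coefficients of $\xi_G$

In this section $G$ is bordered or punctured. Put
$$\kappa(e)=\mu(e)\cdot\xi_G ,$$
the coefficient of $e$ in the cycle $\xi_G$.

Let $e$ be an oriented edge, positive in the bordered case. Let $I_e$ be the set of corners in the subword $e\cdots\bar e$. Let $n_v(e)\in\{0,1,2,3\}$ be the number of these corners at $v$. Call a letter $f$ of the subword *old* if $\bar f$ occurs earlier in the subword, and *new* otherwise.

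**Lemma 1.** *The first corner of $I_e$ at a vertex has the form (new, new), and the third has the form (old, old). The second is (old, new) at a split and (new, old) at a merge. Consequently*
$$\sum_{v:\ n_v(e)\ge2}\epsilon_v=-1.\tag{5}$$

*Proof.* Let $c_i=(e_i,\bar e_{i+1})\in I_e$. The letter $\bar e_i$ is the second letter of $c_{i-1}$. It is not the initial letter $e$, because $e_i\neq\bar e$. Hence $e_i$ is old exactly when $c_{i-1}$ occurs in $I_e$ before $c_i$. Similarly $e_{i+1}$ is the first letter of $c_{i+1}$, so $\bar e_{i+1}$ is old exactly when $c_{i+1}$ occurs in $I_e$ before $c_i$.

If $c_i$ is the second corner of $I_e$ at its vertex, the first is $c_{i-1}$ at a split and $c_{i+1}$ at a merge. This proves the assertions about corners. The subword begins with a new letter and ends with an old one, which gives (5). ∎

**Proposition 2.**
$$\kappa(e)=3+\epsilon(I_e)=1+\sum_{v:\ n_v(e)\text{ odd}}\epsilon_v.\tag{6}$$

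*Proof.* Suppose first that $G$ is bordered, and evaluate (3) on the closed walk (1). At each vertex $v$, leaving along $r_v$ or arriving along $l_v$ contributes $+1$. Arriving along $r_v$ or leaving along $l_v$ contributes $-1$. The closing passage $(\bar e,e)$ therefore contributes 0. By the table, the first, middle and last corners at $v$ contribute $\epsilon_v$, $-2\epsilon_v$ and $\epsilon_v$. So
$$\kappa(e)=\epsilon(I_e)-3\,\epsilon(\{\text{middle corners in }I_e\}).$$
The word passes from a positive to a negative letter exactly at middle corners of merges. It passes from a negative to a positive letter exactly at middle corners of splits. As $e$ is positive and $\bar e$ is negative, the middle corners in $I_e$ have total sign $-1$. This proves the first equality.

If $G$ is punctured, (4) gives $\kappa(e)=\mu(e^+)\cdot\xi_{\tilde G(e)}$. The set $I_{e^+}$ in $\tilde G(e)$ is the set $I_e$ in $G$, with the same signs. So the first equality holds here too.

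For $0\le n\le3$ we have $n=2\cdot\mathbf 1_{n\ge2}+\mathbf 1_{n\text{ odd}}$. Substituting in $\epsilon(I_e)=\sum_v\epsilon_vn_v(e)$ and using (5) gives the second equality. ∎

Call $v$ *bad for $e$* if it is a split with $n_v(e)$ even, or a merge with $n_v(e)$ odd. If $s$ is the number of splits, then (6) says
$$\kappa(e)=1+s-\#\{\text{vertices bad for }e\}.\tag{7}$$

**Lemma 3.** *If $e\neq\tau$, the initial vertex of $e$ is bad for $e$.*

*Proof.* Write $e=\bar e_2$ at its initial vertex $v$. Then $c_1$ immediately precedes $I_e$ and $c_2$ immediately follows it. The corner $c_3$ lies in $I_e$ exactly when the cyclic order is $c_1,c_3,c_2$. So $n_v(e)=0$ if $v$ is a split, and $n_v(e)=1$ if $v$ is a merge. ∎

*Proof of the inequalities in Theorem C.* We have $\kappa(\tau)=0$. For $e\ne\tau$, equation (7) and Lemma 3 give $\kappa(e)\le s$.

In the bordered case $s=2g-1$. Since there are $2g$ merges, (6) also gives $\kappa(e)\ge1-2g$. In the punctured case $s=2g-2$, and we apply the upper bound to both $e$ and $\bar e$. ∎

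Sharpness is shown in Sections 5 and 6.

## 4. The primes 2 and 3

**Proposition 4.** *If $G$ is bordered, then $\xi_G\notin2H$ and $\xi_G\notin3H$.*

The first assertion is Kuno's theorem. The following argument proves both.

*Proof.* Suppose $\xi_G\in NH$ with $N\in\{2,3\}$. Set
$$o_v(t_v)=0,\qquad o_v(r_v)=1,\qquad o_v(l_v)=-1,$$
and set $o_v(\tau)=0$ at the univalent vertex. Define a 1-cochain on $G$ by giving a positive edge $e$ from $u$ to $v$ the value $o_u(e)-o_v(e)$. By (3), its value on a cycle $z$ is $z\cdot\xi_G\equiv0\pmod N$. It is therefore a coboundary modulo $N$. That is, there are $y_v\in\mathbb Z/N$ such that
$$\lambda(e):=y_u+o_u(e)=y_v+o_v(e)$$
for every positive edge $e$ from $u$ to $v$. The edges $t_v,r_v,l_v$ thus have labels $y_v,\ y_v+1,\ y_v-1$.

Let $\zeta=e^{2\pi i/N}$, and give each positive edge the weight $\zeta^{\lambda(e)}$. Sum the outgoing weights minus the incoming weights over all vertices, including the univalent one. Every edge cancels, so
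$$\zeta^{\lambda(\tau)}+(\zeta+\zeta^{-1}-1)\sum_v\epsilon_v\zeta^{y_v}=0 .$$
Hence $\zeta+\zeta^{-1}-1$ is a unit of $\mathbb Z[\zeta]$. But it equals $-3$ for $N=2$ and $-2$ for $N=3$, a contradiction. ∎

In particular $\xi_G\ne0$, so some $\kappa(e)$ is a nonzero multiple of $\operatorname{div}\xi_G$. By Section 3, $\operatorname{div}\xi_G\le2g-1$. This proves necessity in Theorem A.

## 5. Realization in the bordered case

Let $T$ be a plane binary tree with root edge $\tau$, oriented away from the root. Suppose it has $2g$ terminal edges, which we call *leaves*. Each of its $2g-1$ trivalent vertices has corners as in the "split" row of the table. Define *heights* by
$$h(\tau)=0,\qquad h(r_v)=h(t_v)+1,\qquad h(l_v)=h(t_v)-1 .$$
List the leaves in the order in which they occur in the boundary word of $T$. *Branching* a leaf means attaching two new leaves at its end. In the list of leaf heights, this replaces an entry $y$ by $y+1,\,y-1$.

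Partition the leaves into $g$ pairs $(a,d)$, with $a$ preceding $d$. For each pair add an edge $b$ from the end of $a$ to the end of $d$, and an edge $c$ in the opposite direction. Choose the cyclic orders at these two vertices so that the boundary word changes by
$$a\bar a\longmapsto a\,b\,c\,\bar a,\qquad d\bar d\longmapsto d\,\bar b\,\bar c\,\bar d .\tag{8}$$
The two vertices become merges, with $(r,l,t)=(a,c,b)$ and $(r,l,t)=(b,d,c)$. There is still a single boundary word, and there are $4g-1$ trivalent vertices. So we obtain a spine $G$ of $\Sigma_{g,1}$.

Define the *defect* of a pair by
$$\delta(a,d)=3-h(a)+h(d).$$

**Lemma 5.** *We have $\xi_G=\sum_{(a,d)}\delta(a,d)\,\mu(a)$, and $\mu(a)$ is the cycle $b+c$. In particular, $\operatorname{div}\xi_G$ is the greatest common divisor of the defects.*

*Proof.* The vertex relations give $\mu(b)=\mu(a)+\mu(c)$ and $\mu(c)=\mu(b)+\mu(d)$, so $\mu(d)=-\mu(a)$. The contribution to (2) of the two merges of a pair is
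$$\mu(a)-\mu(c)+\mu(b)-\mu(d)=3\mu(a).$$
The marking of an edge of $T$ is the sum of $\mu(x)$ over the leaves $x$ whose path from the root contains that edge. Hence the splits contribute
$$-\sum_xh(x)\mu(x)=\sum_{(a,d)}\bigl(h(d)-h(a)\bigr)\mu(a).$$
Finally, $\mu(a)=b+c$ by (1) and (8), and these $g$ cycles are disjoint. ∎

**Two examples.** The tree with leaf heights $(1,-1)$ gives a spine of genus 1 with defect 1.

The branchings
$$(1,-1)\to(2,0,-1)\to(2,0,0,-2)\to(2,1,-1,0,-2)\to(2,1,-1,1,-1,-2)$$
give a tree with leaves $x_1,\dots,x_6$. The pairs $(x_1,x_5)$, $(x_2,x_6)$, $(x_3,x_4)$ have defects $0,0,5$. The resulting spine of genus 3 has
$$\xi_G=5\,\mu(x_3),$$
which answers Kuno's question. Its boundary word is
$$\begin{gathered}\tau\,u_1\,(x_1b_1c_1\bar x_1)\,u_2\,(x_2b_2c_2\bar x_2)(x_3b_3c_3\bar x_3)\,\bar u_2\,\bar u_1\\ u_3\,u_4\,(x_4\bar b_3\bar c_3\bar x_4)(x_5\bar b_1\bar c_1\bar x_5)\,\bar u_4\,(x_6\bar b_2\bar c_2\bar x_6)\,\bar u_3\,\bar\tau .\end{gathered}$$

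**Two moves.** Let $(a,d)$ be a pair of defect $\delta$, and put $y=h(a)$.

*Move 1.* Branch both $a$ and $d$. Pair the two new right leaves, and pair the two new left leaves. The genus increases by 1, and both new pairs have defect $\delta$.

*Move 2.* Branch $a$, then the new left leaf, and so on, six times in all. This replaces $a$ by seven leaves of heights
$$y+1,\ y,\ y-1,\ y-2,\ y-3,\ y-4,\ y-6 .$$
Pair the $i$-th of these with the $(i+3)$-th for $i=1,2,3$, and pair the last with $d$. The genus increases by 3, and the new defects are $0,0,0,\delta+6$.

*Proof of sufficiency in Theorem A.* Apply Move 2 repeatedly to the pair of nonzero defect in each example. After $k\ge0$ steps we have divisibility $6k+1$ in genus $3k+1$, and divisibility $6k+5$ in genus $3k+3$. So every positive $n$ prime to 6 occurs in genus $(n+1)/2$. By Move 1 it occurs in every larger genus. ∎

*Sharpness in Theorem C, bordered case.* Start from the tree $(1,-1)$. Branch the first leaf, then the new left leaf, and so on, $2g-2$ times in all. The last leaf of this subtree has height $3-2g$. Pair it with the last leaf of the whole tree, which has height $-1$, and pair the other leaves arbitrarily. This pair has defect $2g-1$, which is a coefficient of $\xi_G$ by Lemma 5.

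## 6. Realization in the punctured case

Put $k=2g-2$. Start from the tree $(1,-1)$ and branch the current first leaf $k$ times. The leaf heights become
$$k+1,\ \ k-1,\ k-2,\dots,0,\ \ -1 .$$
Choose a pairing and form $G$ as in Section 5. Delete the tail and forget the resulting bivalent vertex. This gives a punctured spine $G^\circ$ with $G=\widetilde{G^\circ}(e)$, where $\bar e^{-}$ is the last leaf $d_*$.

If $a_*$ is the partner of $d_*$, then $\mu(e)=-\mu(d_*)=\mu(a_*)$. By (4), Lemma 5 therefore holds for $G^\circ$ once the last height is lowered by 1. Adding 2 to all heights does not change the defects. So we may compute the defects for $G^\circ$ from the list
$$k+3,\ \ k+1,\ k,\dots,2,\ \ 0 ,$$
which for $k=0$ means $(3,0)$. We name the leaves by their entries in this list.

* Pairing $y+3$ with $y$ for $y=0,2,\dots,k$ gives $\xi_{G^\circ}=0$. Call this spine $Z_g$.
* For $g\ge2$, any pairing containing $(k+3,k+1)$ gives divisibility 1.
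* For $g=2$, the pairs $(5,0)$ and $(3,2)$ have defects $-2$ and $2$. This gives divisibility 2.
* The pair $(k+3,0)$ has defect $-k$. This proves sharpness in the punctured case of Theorem C.
* If $g\equiv1\pmod3$, then $6\mid k$. Use the pair $(k+3,0)$, and divide the remaining $k$ consecutive heights into blocks of six. In each block pair the heights that differ by 3. This gives divisibility $k=2g-2$.

To prove sufficiency in Theorem B, it remains to realize each $n$ with $2\le n\le2g-3$. Here $g\ge3$.

The word of $Z_{g-1}$ contains the path along the tree from its root to its first leaf. This path uses distinct edges and passes $2g-4$ consecutive corners, all at splits. Choose letters $e$ and $f$ on it, in this order, with exactly $n-1$ corners from $e$ to $f$. Neither $\bar e$ nor $\bar f$ lies between them. Make the substitutions
$$\begin{aligned}e&\mapsto p_1\,x\,p_2\,y\,p_3,&\qquad \bar e&\mapsto\bar p_3\,\bar q_2\,\bar p_1,\\ f&\mapsto q_1\,\bar x\,q_2\,\bar y\,q_3,&\bar f&\mapsto\bar q_3\,\bar p_2\,\bar q_1 .\end{aligned}$$
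The old vertices persist, with the same types. The twelve new corners form four trivalent vertices. In order of occurrence starting from $p_1$, their corners are:

| type | corners |
|---|---|
| split | $(p_1,x),\ (\bar x,q_2),\ (\bar q_2,\bar p_1)$ |
| merge | $(x,p_2),\ (q_1,\bar x),\ (\bar p_2,\bar q_1)$ |
| split | $(p_2,y),\ (\bar y,q_3),\ (\bar q_3,\bar p_2)$ |
| merge | $(y,p_3),\ (q_2,\bar y),\ (\bar p_3,\bar q_2)$ |

So the new word is the boundary word of a punctured spine $G'$ of genus $g$.

The corners inside each of the four substituted blocks have total sign zero. Since $\xi_{Z_{g-1}}=0$, formula (6) shows that $\kappa$ vanishes on all unchanged edges and on $p_1,p_3,q_1,q_3$. Thus $\xi_{G'}$ is a multiple of the circuit $x+p_2+y-q_2$. By (6) again,
$$\kappa(x)=3+(-1+1-1)+(n-1)-1=n .$$
Hence $\operatorname{div}\xi_{G'}=n$. This proves sufficiency in Theorem B.

## 7. The extremal punctured case

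By Section 3, a punctured spine has $\operatorname{div}\xi_G\le2g-2$. The next proposition therefore completes the proof of Theorem B.

**Proposition 6.** *Let $G$ be a spine of $\Sigma_g^1$ with $g\ge3$. If $\operatorname{div}\xi_G=n=2g-2$, then $6\mid n$.*

*Proof.* By Theorem C, $\kappa$ takes values in $\{0,\pm n\}$. Since $\xi_G$ is a cycle and $G$ is trivalent, the set
$$C=\{f:\kappa(f)=n\}$$
is a nonempty union of vertex-disjoint directed circuits. By (7) and Lemma 3,
$$\text{for }f\in C,\text{ the only vertex bad for }f\text{ is its initial vertex.}\tag{9}$$

*Step 1: every vertex on $C$ is a merge.* Let $f\in C$ run from $w$ to $v$, and let $f'\in C$ leave $v$. The three corners at $v$ divide the other corners into three arcs. If $v$ is a split, the sets $I_{\bar e_i}$ are these arcs. If $v$ is a merge, the sets $I_{e_i}$ are these arcs, each with its two bounding corners added.

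Let $a$ be the third edge at $v$, oriented away from $v$ if $v$ is a split and towards $v$ if $v$ is a merge. Then $n_v(a)\in\{0,2\}$. For any $e$, the set $I_{\bar e}$ is the complement of $I_e$. Hence
$$n_u(a)=\pm\bigl(n_u(f)-n_u(f')\bigr)\qquad(u\ne v).$$
By (9), $n_u(a)$ is odd exactly for $u=w$. So (6) gives $0=\kappa(a)=1+\epsilon_w$, and $w$ is a merge. Every vertex on $C$ arises as such a $w$.

*Step 2: every circuit of $C$ has the form (8).* Keep the notation of Step 1. We now know that $v$ is a merge. Writing $a=e_1$, the subword from $a$ to $\bar a$ is
$$e_1\,\bar e_2\cdots e_3\,\bar e_1 ,$$
and only its first and last corners are at $v$. It traverses the edge underlying $f$ exactly once, as $\bar e_2$ or as $e_3$. So $n_w(a)\ne3$, and hence $n_w(a)=1$. The corner at $w$ is adjacent to one of the two corners at $v$. Removing these three corners from $I_a$ leaves an interval $B$, in which each vertex has zero or two corners.

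Apply Lemma 1 to $I_a$, noting that no vertex has three corners in it. An old letter $\bar x\ne\bar a$ must be preceded by the second corner at a merge and followed by the second corner at a split. The letter $x$ is then preceded by the first corner at that split and followed by the first corner at that merge. Neither vertex is $v$ or $w$, so these four corners lie in $B$. Conversely, each second corner in $B$ contains exactly one old letter, and this letter is not $\bar a$.

Thus $B$ is partitioned into pairs of adjacent corners of opposite signs, namely the pairs flanking these letters $x$ and $\bar x$. If such an $x$ exists, then $I_x$ consists of two merge corners and some complete pairs. By (6), $\kappa(x)=1$, which is impossible. So $B$ is empty.

The subword is therefore $a\,b\,c\,\bar a$, with corners at $v,w,v$, and the circuit through $v$ has length two. The same argument at $w$ gives a subword $d\,\bar b\,\bar c\,\bar d$, where $d$ is the third edge pointing to $w$. After interchanging $v$ and $w$ if necessary, we may assume $b,c\in C$.

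Let $J$ be the arc of corners from $\bar a$ to $d$. It has no corner at $v$ or $w$. The set $I_b$ consists of $J$, one corner at $v$ and two corners at $w$. So (6) gives
$$\epsilon(J)=\kappa(b)=n.\tag{10}$$
In particular $J$ is nonempty and $d\ne\bar a$. By (9),
$$\text{each split has an odd, and each merge an even, number of corners in }J.\tag{11}$$

*Step 3: $C$ is a single circuit.* Suppose there is a second circuit, with arc $J'$. Its six corners form two runs of three consecutive corners. Each run lies inside $J$ or is disjoint from $J$. If one or both runs lay in $J$, a merge of the second circuit would have one or three corners in $J$, contrary to (11).

So $J$ contains neither of the corners bounding $J'$. Likewise $J'$ contains neither of the corners bounding $J$. These four corners are distinct, so $J\cap J'=\emptyset$. By (11), every split has exactly one corner in $J$ and exactly one in $J'$.

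No split has two corners in $I_b$, so (5) shows that exactly one merge has at least two. That merge is $w$. By (11), all corners of $J$ are then at splits, and the same holds for $J'$.

Two corners at a vertex involve all three of its edges. Hence every neighbour of a split is a split or lies on one of the two circuits. The same is true of every neighbour of a vertex on these circuits, since the end corners of $J$ and $J'$ are at splits. As $G$ is connected, it has only four merges. Thus $g=2$, a contradiction.

*Step 4: conclusion.* Let $\zeta=e^{\pi i/3}$. The total sign of all corners is $3(2g-2)-3\cdot2g=-6$. So we can assign a sixth root of unity $F(e)$ to each oriented edge in such a way that
$$F(e')=\zeta^{\epsilon_u}F(e)\quad\text{for every corner }(e,e')\text{ at a vertex }u.$$
By (6), $F(\bar e)=\zeta^{\kappa(e)-3}F(e)$. Hence $F(\bar e)=-F(e)$ on all edges other than $b$ and $c$.

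At a vertex $u\ne v,w$ we obtain $F(e_{i+1})=-\zeta^{\epsilon_u}F(e_i)$. Since $-\zeta^{\pm1}$ is a primitive cube root of unity,
$$F(e_1)+F(e_2)+F(e_3)=0 .$$
Sum this over all $u\ne v,w$. All terms cancel in pairs except two, leaving $F(\bar a)+F(\bar d)=0$. So $F(d)=F(\bar a)$. By (10), $F(d)=\zeta^nF(\bar a)$. Therefore $6\mid n$. ∎

## 8. Proof of Corollary D

Let $G$ be bordered. Following Johnson [Jo], identify spin structures with quadratic forms on $H/2H$. A framing $X$ induces the form with
$$q_X([\gamma])=\operatorname{wind}_X(\gamma)+1 \pmod 2$$
for simple closed curves $\gamma$. For $\alpha\in H^1(\Sigma_{g,1};\mathbb Z)$, let $X+\alpha$ be the framing with winding number function $\operatorname{wind}_X+\alpha$. It induces $q_X+\alpha$.

We use two facts from [Ku], both stated for a positive edge $e$ and modulo 2.

* By definition, $q_G(\mu(e))$ is the number of positive letters strictly between $e$ and $\bar e$, and $\bar q_G(\mu(e))$ is the number of negative ones [Ku, §6].
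* The spine determines a framing $\mathcal X_G$, constructed by Massuyeau, with $q_{\mathcal X_G}(\mu(e))=(1+M)/2$, where $M$ is the number of middle corners in $I_e$ [Ku, Appendix A].

Define
$$\alpha^r(z)=\sum_v\epsilon_vz(r_v),\qquad \alpha^l(z)=\sum_v\epsilon_vz(l_v),$$
and put $X_G^r=\mathcal X_G+\alpha^r$ and $X_G^l=\mathcal X_G+\alpha^l$. Geometrically, we insert one full turn of the vector field along the right (respectively left) edge at every vertex, always in the same sense as we move away from the vertex. The formula for the difference of the winding numbers is (3).

Let $P$ and $L$ count the first and last corners in $I_e$, in the sense of the table in Section 2. Let $M_+$ and $M_-$ count its middle corners at splits and at merges. The proof of Proposition 2 showed that $M_-=M_++1$, so $(1+M)/2=M_-$.

The edge $r_v$ occurs in the first and middle corners at $v$, and $l_v$ occurs in the middle and last. Hence, modulo 2,
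$$q_{X^r_G}(\mu(e))=M_-+P+M=P+M_+,\qquad q_{X^l_G}(\mu(e))=M_-+M+L=M_++L .$$
By the table, $P+M_+$ counts the corners of $I_e$ whose second letter is positive. So it counts the positive letters strictly between $e$ and $\bar e$. Similarly, $M_++L$ counts the corners whose first letter is negative, and so counts the negative letters strictly between them.

The markings generate $H$, so $q_{X^r_G}=q_G$ and $q_{X^l_G}=\bar q_G$.

Finally, the intersection form is unimodular. The two winding number functions therefore agree modulo $N$ exactly when $\xi_G\in NH$. By Theorem A, this happens for some $G$ exactly when $\gcd(N,6)=1$ and $N\le2g-1$. ∎
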